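\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ee}{\boldsymbol{\varepsilon}}
\newcommand{\rees}{\mathcal{R}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\AR}{ar}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\hdeg}{hdeg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\eh}{e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

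\begin{document}

\title[The optimal bound for small perturbations]{The optimal bound for small perturbations of filter-regular sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I=(f_1,\dots,f_r)$ be generated by a filter-regular sequence in a Noetherian local ring $(R,\m)$, and let $I+J$ be $\m$-primary. Ma, Quy and Smirnov proved that $\gr_J(R/I)$ does not change when the $f_i$ are perturbed to sufficiently high order. We show that perturbations in $J^N$ with $N=D-\ell(R/(I+J))+2$ are small enough, where $D$ is any extended degree of $R/I$ with respect to $J$. For $J=\m$ this reads $N=D+1$. The bound holds in every characteristic, is attained in every dimension, and answers a question of Quy and N.~V.~Trung. It rests on a sharp linear bound in the Artin--Rees lemma. For an arbitrary ideal $J$, we also improve the known bounds and determine exactly which sequences have a stable associated graded ring.
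\end{abstract}

\maketitle

\section{Introduction}

When a singularity is given by power series, one would like to know how many of their terms are needed to determine its invariants. The isomorphism class of a non-isolated singularity is usually not determined by any finite number of terms, but its Hilbert--Samuel function often is. This paper is concerned with the number of terms required.

Let $(R,\m)$ be a Noetherian local ring, let $I=(f_1,\dots,f_r)$, and let $J$ be an ideal such that $I+J$ is $\m$-primary. Srinivas and Trivedi \cite{ST96} asked in 1996 whether the Hilbert--Samuel function of $R/I$ with respect to $J$ survives all perturbations $f_i\mapsto f_i+\eps_i$ of high order, provided that $f_1,\dots,f_r$ is filter-regular. Ma, Quy and Smirnov \cite{MQS} proved that it does, and that even the ring $\gr_J(R/I)$ is preserved. Their proof gives no value for the order $N$ of the perturbation, and they asked for one \cite[Question~1.1]{MQS}. Quy and N.~V.~Trung \cite{QT} extended the theorem to arbitrary ideals $J$ and found a value of $N$ in terms of Artin--Rees numbers and Loewy lengths attached to the initial segments of the sequence. That value was later lowered by Tan \cite{Tan1,Tan2}.

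Artin--Rees numbers are hard to estimate, so one prefers a bound in terms of a degree of $R/I$. For Cohen--Macaulay rings, Srinivas and Trivedi \cite{ST97} gave a bound that is linear in the multiplicity. In general the multiplicity must be replaced by an extended degree, such as Vasconcelos' homological degree $\hdeg$. Quy and V.~D.~Trung \cite{QVT} treated generalized Cohen--Macaulay rings in this way. Quy and N.~V.~Trung then asked whether the Hilbert--Samuel function is always preserved at an order that is linear in an extended degree of $R/I$ with respect to $J$ \cite[Question~4.9]{QT}.

The strongest result we know of is due to Tan and V.~D.~Trung \cite{TT}, and concerns $J=\m$ and the homological degree. If $d=\dim R/I>0$ and $R/I$ contains a field, they show that $N=(2d+1)\hdeg(R/I)$ preserves the Hilbert--Samuel function. In mixed characteristic their bound is $(d+(d+1)(c!)^{c-1})\hdeg(R/I)^c$, where $c$ is determined by the dimensions of the deficiency modules and can be as large as $d-1$.

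Our main result settles the question for all local rings, all $J$ and all extended degrees, with the best possible bound.

\begin{mainthm*}[Theorem~\ref{main}]
Let $(R,\m)$ be a Noetherian local ring and let $f_1,\dots,f_r\in\m$ be a filter-regular sequence or, more generally, a sequence whose first Koszul homology has finite length. Put $I=(f_1,\dots,f_r)$ and let $J$ be an ideal such that $I+J$ is $\m$-primary. Let $D(R/I)$ be any extended degree of $R/I$ with respect to $J$, and set
\[
N=D(R/I)-\ell(R/(I+J))+2 .
\]
Then for all $\eps_1,\dots,\eps_r\in (I+J)^N$ we have
\[
\gr_J(R/I)\cong\gr_J(R/(f_1+\eps_1,\dots,f_r+\eps_r)).
\]
If all $\eps_i$ lie in $J^N$, the two ideals have the same initial ideal in $\gr_J(R)$.
\end{mainthm*}

For $J=\m$ one may thus take $N=\hdeg(R/I)+1$, and $N=\eh(R/I)+1$ when $R/I$ is Cohen--Macaulay. In other words, the order that is obviously necessary for a hypersurface is sufficient in general. The bound is attained for all values of $r$, $\dim R/I$, $D(R/I)$ and $\ell(R/(I+J))$ (Example~\ref{sharp}). The hypothesis on Koszul homology, a form of which is also used in \cite{TT}, is necessary: if it fails, no $N$ works (Remark~\ref{dichotomy}).

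The principal new ingredient is an effective Artin--Rees lemma (Theorem~\ref{AR bound}). For finitely generated modules $K\subseteq F$ and an $\m$-primary ideal $J$, it states that
\[
K\cap J^nF\subseteq J^{n-w}K\quad\text{for all $n$, where } w=D(F/K)-\ell(F/(K+JF))+1 .
\]
In \cite{MQS,QT} Artin--Rees numbers are controlled through the regularity of the associated graded ring. The general estimates for this regularity in \cite{RTV,Linh} are polynomials in $D$ whose degree grows factorially with the dimension. We work instead with the weak Artin--Rees number, which we read off from the torsion in a presentation of the extended Rees module. We then remove generic generators of $J$ one at a time. Each step is a division by a monic polynomial whose degree plays no role, and no coefficient field is needed.

Section~2 fixes notation and records a specialization lemma. The Artin--Rees bound is proved in Section~3, and the Main Theorem in Section~4. In Section~5 the ideal $J$ is arbitrary. There we sharpen the bounds of \cite{QT,Tan1,Tan2}, and we solve \cite[Problem~1.1]{QT} by characterizing the sequences for which $\gr_J(R/I)$ is stable.

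\section{Preliminaries}

Throughout, $(R,\m,k)$ is a commutative Noetherian local ring, $J$ is a proper ideal, and $M$ is a finitely generated $R$-module. We put $J^n=R$ for $n\le0$. We write $\Gamma_{\mathfrak a}(E)$ for the submodule of elements of $E$ killed by a power of an ideal or element $\mathfrak a$, and we set
\[
a_J(M)=\inf\{n\ge0\mid J^nM=0\}.
\]
For a finite set of variables $Z$, let $R(Z)=R[Z]_{\m R[Z]}$ and $M(Z)=M\otimes_RR(Z)$. The extension $R\to R(Z)$ is faithfully flat and preserves lengths.

The \emph{initial ideal} of an ideal $I$ is $\ini_J(I)=\bigoplus_n(I\cap J^n+J^{n+1})/J^{n+1}\subseteq\gr_J(R)$. One has $\gr_J(R/I)=\gr_J(R)/\ini_J(I)$.

\begin{definition}\label{filter}
A sequence $\ff=f_1,\dots,f_r$ in $\m$ is \emph{$J$-filter-regular} if all the numbers
\[
a_i=a_J\left(\frac{(f_1,\dots,f_{i-1}):f_i}{(f_1,\dots,f_{i-1})}\right)
\]
are finite. Equivalently, $f_i$ is a nonzerodivisor on $(R/(f_1,\dots,f_{i-1}))_P$ for every $i$ and every prime $P\not\supseteq J$. For $J=\m$ the sequence is called \emph{filter-regular}.
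\end{definition}

\begin{lemma}\label{koszul}
If $\ff$ is $J$-filter-regular, then its first Koszul homology satisfies $a_J(\HH_1(\ff;R))\le a_1+\dots+a_r$.
\end{lemma}

\begin{proof}
Use induction and the exact sequences
\[
\HH_1(f_1,\dots,f_{i-1};R)\to\HH_1(f_1,\dots,f_i;R)\to\frac{(f_1,\dots,f_{i-1}):f_i}{(f_1,\dots,f_{i-1})}.\qedhere
\]
\end{proof}

\begin{definition}
Let $K\subseteq F$ be finitely generated $R$-modules. The \emph{weak Artin--Rees number} $w_J(K\subseteq F)$ is the least $w\ge0$ such that $K\cap J^nF\subseteq J^{n-w}K$ for all $n$. For an ideal $I$ we put $w_J(I)=w_J(I\subseteq R)$.
\end{definition}

Clearly $w_J(I)\le\AR_J(I)$, where $\AR_J(I)$ is the least $c\geq 0$ with $I\cap J^n=J^{n-c}(I\cap J^c)$ for all $n\ge c$.

Extended degrees were introduced in \cite{DGV}; see \cite{RTV,Linh} for the version used here.

\begin{definition}\label{extended}
Assume that $k$ is infinite and $J$ is $\m$-primary. An \emph{extended degree} with respect to $J$ is an integer-valued function $D$ on isomorphism classes of finitely generated $R$-modules with the following properties.
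\begin{enumerate}
\item $D(M)=D(M/\Gamma_\m(M))+\ell(\Gamma_\m(M))$.
\item If $M\neq 0$ has positive depth, then $D(M/xM)\le D(M)$ for general $x\in J$, that is, whenever the class of $x$ lies in a suitable nonempty Zariski open subset of $J/\m J$ depending on $M$.
\item If $M$ is Cohen--Macaulay or zero, then $D(M)$ is the multiplicity $\eh(J,M)$.
\end{enumerate}
If $k$ is finite, $D(M)$ stands for an extended degree of $M(Z)$ over $R(Z)$, where $Z$ is one variable.
\end{definition}

The homological degree is an example \cite{Vas,Linh}. It follows from (1) and (3) that $D(L)=\ell(L)$ and $D(M)=D(M/L)+\ell(L)$ for every submodule $L\subseteq M$ of finite length.

The next lemma, a standard application of generic freeness, allows us to pass from generic elements to general ones. Let $Z=Z_1,\dots,Z_p$ be variables. For $z\in R^p$ we denote by $\bar z$ its image in $k^p$, and for an $R[Z]$-module $E$ we put $E_z=E/(Z-z)E$.

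\begin{lemma}\label{specialize}
Let $S=R[Z]$ and let $E$ be a finitely generated $S$-module. There is a nonzero $h\in k[Z]$ such that, whenever $h(\bar z)\ne0$,
\[
\Tor_1^S(E,S_z)=0\quad\text{and}\quad\ell_R(E_z)=\ell_{R(Z)}(E\otimes_SR(Z)).
\]
The lengths are allowed to be infinite.
\end{lemma}

\begin{proof}
Put $G_n=\m^nE/\m^{n+1}E$. Then $\bigoplus_nG_n$ is a finitely generated module over the finitely generated $k[Z]$-algebra $\gr_\m(R)[Z]$. By generic freeness \cite[Theorem~24.1]{Mat}, there is $h\neq0$ such that every $(G_n)_h$ is projective over $k[Z]_h$, say of rank $\rho_n$.

Suppose that $h(\bar z)\ne0$. The Koszul complex on $Z-z$ computes $\Tor^S(-,S_z)$, so $\Tor_1^S(G_n,S_z)=0$ and $\ell((G_n)_z)=\rho_n$. By induction on $n$ we get $\Tor_1^S(E/\m^nE,S_z)=0$ and
\[
\ell(E_z/\m^nE_z)=\rho_0+\dots+\rho_{n-1}=\ell\big((E/\m^nE)\otimes_SR(Z)\big).
\]
Letting $n\to\infty$ gives the equality of lengths. Moreover, every Koszul $1$-cycle of $Z-z$ on $E$ is a boundary modulo $\m^n$ for all $n$. By Krull's intersection theorem, $\Tor_1^S(E,S_z)$ vanishes at the maximal ideal $(\m,Z-z)$. As it is a module over the local ring $S_z\cong R$, it is zero.
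\end{proof}

\section{Weak Artin--Rees numbers}

Planas-Vilanova \cite{PV} bounded the Artin--Rees number of $K\subseteq F$ by an invariant of $F/K$ alone, namely a relation type. We do the same for the weak Artin--Rees number, using the following invariant.

\begin{definition}
For a sequence $\xx=x_1,\dots,x_t$ in $\m$, let
\[
W(\xx;M)=M\otimes_R R[u,X_1,\dots,X_t]/(uX_1-x_1,\dots,uX_t-x_t).
\]
This is a finitely generated graded $R[u,X]$-module, where $\deg u=-1$ and $\deg X_i=1$. We define $\omega(\xx;M)$ to be the least \emph{positive} integer $\omega$ such that $u^\omega\,\Gamma_u(W(\xx;M))=0$.
\end{definition}

Inverting $u$ turns $W(\xx;M)$ into $M[u,u^{-1}]$, with $X_i$ acting as $x_iu^{-1}$. For the empty sequence, $\omega=1$. The number $\omega(\xx;M)$ is unchanged by flat local extensions of $R$. It is also unchanged when $\xx$ is multiplied by an invertible matrix, as one sees by applying the same matrix to the $X_i$.

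\begin{lemma}\label{w and omega}
If $J=(\xx)$ and $K\subseteq F$ are finitely generated, then $w_J(K\subseteq F)\le\omega(\xx;F/K)$.
\end{lemma}

\begin{proof}
Let $\rees(F)=\bigoplus_{n\in\mathbb Z}J^nFu^{-n}\subseteq F[u,u^{-1}]$, with $X_i$ acting as $x_iu^{-1}$, and define $\rees(K)$ likewise. The surjection $F[u,X]\to\rees(F)$ induces a surjection
\[
W(\xx;F/K)\to\rees(F)/\rees(K),
\]
which becomes an isomorphism after inverting $u$. Hence any preimage of a $u$-torsion element is $u$-torsion, and so $u^\omega$ kills $\Gamma_u(\rees(F)/\rees(K))$, where $\omega=\omega(\xx;F/K)$. If $g\in K\cap J^nF$, then the class of $gu^{-n}$ is $u$-torsion. Therefore $gu^{\omega-n}\in\rees(K)$, which means that $g\in J^{n-\omega}K$.
\end{proof}

The next proposition is the heart of the paper.

\begin{proposition}\label{key}
Let $\xx=x_1,\dots,x_t$ be a sequence in $\m$ with $t\ge1$, and let $\tau=\tau_1,\dots,\tau_{t-1}$ be variables. Let $\xx'$ be the sequence $x_j'=x_j-\tau_jx_t$, $1\le j<t$, in $R(\tau)$. If $s\ge1$ and $x_t^s$ kills $\Gamma_{x_t}(M(\tau)/\xx'M(\tau))$, then
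\[
\omega(\xx;M)\le\omega(\xx';M(\tau))+s-1 .
\]
\end{proposition}

\begin{proof}
Put $W=W(\xx;M)$ and $T=\Gamma_u(W)$. We first find a form that kills $u^sT$. On graded $R[u,X]$-modules, the functor $E\mapsto E/(X_t-1)E$ is exact, because it is isomorphic to $E\mapsto(E_{X_t})_0$. Renaming $X_j$ as $\tau_j$ for $j<t$, we have
\[
W/(X_t-1)W=M[\tau]/\xx'M[\tau],
\]
and $u$ acts on this module as $x_t$. Thus $(T/(X_t-1)T)\otimes_{R[\tau]}R(\tau)$ embeds in $\Gamma_{x_t}(M(\tau)/\xx'M(\tau))$, and is killed by $u^s$. By exactness, the finitely generated module $u^sT/(X_t-1)u^sT$ is killed by a polynomial $g_0\in R[\tau]\setminus\m R[\tau]$. A homogeneous element of a graded module $E$ that vanishes in $E/(X_t-1)E$ is killed by a power of $X_t$. So, after homogenizing $g_0$ and multiplying by a power of $X_t$, we obtain a form $g\in R[X]$ of some degree $c\ge1$ with
\[
g\,u^sT=0\quad\text{and}\quad g(\tau_1,\dots,\tau_{t-1},1)=g_0 .
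\]

Now extend scalars from $R$ to $R(\tau)$, and use the coordinates $Y=X_t$ and $X_j'=X_j-\tau_jY$ for $j<t$. Since $uX_j-x_j=(uX_j'-x_j')+\tau_j(uY-x_t)$, we have
\[
W':=W\otimes_RR(\tau)=V[Y]/(uY-x_t)V[Y],\quad\text{where } V=W(\xx';M(\tau)).
\]
By flatness $\Gamma_u(W')=T\otimes_RR(\tau)$, so $gu^s$ kills $\Gamma_u(W')$. In the new coordinates the coefficient of $Y^c$ in $g$ is $g_0$, a unit of $R(\tau)$. After dividing by it, we may assume that $g$ is monic of degree $c$ in $Y$.

Let $P\in V[Y]$ represent an element of $\Gamma_u(W')$. Then $gu^sP=(uY-x_t)q$ for some $q\in V[Y]$. Write $q=gq_1+q_2$ with $q_1,q_2\in V[Y]$ and $\deg_Yq_2<c$. We get
\[
g\cdot\big(u^sP-(uY-x_t)q_1\big)=(uY-x_t)q_2 .
\]
The right side has degree at most $c$ in $Y$, and its coefficient of $Y^c$ is $uv$, where $v\in V$ is the coefficient of $Y^{c-1}$ in $q_2$. As $g$ is monic of degree $c$, this forces
\[
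u^sP-(uY-x_t)q_1=uv .
\]
Hence $u^sP=uv$ in $W'$. In particular the image of $v$ in $W'$ is $u$-torsion. The map $V\to W'$ becomes an isomorphism after inverting $u$, so $v\in\Gamma_u(V)$. With $\omega'=\omega(\xx';M(\tau))\ge1$, we conclude that $u^{s+\omega'-1}P=u^{\omega'}v=0$ in $W'$. By faithful flatness, $u^{s+\omega'-1}T=0$.
\end{proof}

To add up the contributions of the successive steps, we set
\[
\beta(\xx;M)=\sum_{i=1}^t\ell\Big(x_i\,\Gamma_{x_i}\big(M/(x_1,\dots,x_{i-1})M\big)\Big)\in\mathbb N\cup\{\infty\}.
\]
In the next two lemmas $\yy=y_1,\dots,y_t$ generates $J$, and $Z=(Z_{ij})$ is a $t\times t$ matrix of variables. We write $Z\yy$ for the sequence whose $i$-th term is $\sum_jZ_{ij}y_j$.

\begin{lemma}\label{generic}
We have $\omega(\yy;M)\le\beta(Z\yy;M(Z))+1$.
\end{lemma}

\begin{proof}
Put $\xx=Z\yy$ and $\omega_i=\omega(x_1,\dots,x_i;M(Z))$. Then $\omega_0=1$, and $\omega_t=\omega(\yy;M)$ because $Z$ is invertible over $R(Z)$. Let
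\[
H_i=\Gamma_{x_i}\big(M(Z)/(x_1,\dots,x_{i-1})M(Z)\big),
\]
and let $s_i$ be the least positive integer with $x_i^{s_i}H_i=0$. The chain $x_iH_i\supseteq\dots\supseteq x_i^{s_i}H_i=0$ is strictly decreasing, so $s_i-1\le\ell(x_iH_i)$. It is therefore enough to prove that $\omega_i\le\omega_{i-1}+s_i-1$.

Let $\tau=\tau_1,\dots,\tau_{i-1}$ be new variables. Consider the $R[\tau]$-automorphism of $R[Z,\tau]$ that sends $Z_{jl}$ to $Z_{jl}-\tau_jZ_{il}$ for $j<i$ and fixes the other rows of $Z$. It extends to $R(Z)(\tau)=R(Z,\tau)$ and acts semilinearly on $M(Z,\tau)$. It fixes $x_i$ and sends $x_j$ to $x_j'=x_j-\tau_jx_i$ for $j<i$. Together with flat base change, this shows that $\omega(\xx';M(Z,\tau))=\omega_{i-1}$ and that $x_i^{s_i}$ kills $\Gamma_{x_i}(M(Z,\tau)/\xx'M(Z,\tau))$. Now apply Proposition~\ref{key} to $x_1,\dots,x_i$ over $R(Z)$.
\end{proof}

\begin{lemma}\label{beta and D}
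Assume that $k$ is infinite and $J$ is $\m$-primary. For every extended degree $D$ with respect to $J$,
\[
\beta(Z\yy;M(Z))\le D(M)-\ell(M/JM).
\]
\end{lemma}

\begin{proof}
We first claim that there is a nonzero $h\in k[Z]$ such that
\begin{equation}\label{beta specializes}
\beta(Z\yy;M(Z))=\beta(z\yy;M)
\end{equation}
for every $t\times t$ matrix $z$ over $R$ with $h(\bar z)\neq0$. Write $Z\yy=\xi_1,\dots,\xi_t$ and $z\yy=x_1,\dots,x_t$. Fix $i$, and put $E=M[Z]/(\xi_1,\dots,\xi_{i-1})M[Z]$ and $H=\Gamma_{\xi_i}(E)$. Suppose that the conclusion of Lemma~\ref{specialize} holds at $z$ for the four modules
\[
E/H,\qquad E/(H+\xi_iE),\qquad E/\xi_iH,\qquad\xi_iH .
\]
The vanishing of $\Tor_1$ for the first shows that $H_z$ is a submodule of $E_z=M/(x_1,\dots,x_{i-1})M$. For the second, it shows that $x_i$ is a nonzerodivisor on $E_z/H_z$, so $H_z=\Gamma_{x_i}(E_z)$. For the third, it shows that $(\xi_iH)_z\cong x_iH_z$. The equality of lengths for the fourth module now says that the $i$-th summands on the two sides of \eqref{beta specializes} agree. Taking the product of the finitely many polynomials involved proves the claim. We may also assume that $\det Z$ divides $h$, so that $z\yy$ generates $J$.

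We now choose the rows of $z$ one after another. Suppose that the first $i-1$ rows have been chosen and that $h$ remains a nonzero polynomial after their residues are substituted. Put
\[
M_{i-1}=M/(x_1,\dots,x_{i-1})M,\qquad L=\Gamma_\m(M_{i-1}),\qquad C=M_{i-1}/L .
\]
We require of the $i$-th row that $h$ remain nonzero, that $x_i$ be a nonzerodivisor on $C$, and that $D(C/x_iC)\le D(C)$. Each requirement is met when the residue of the row lies in a suitable nonempty open subset of $k^t$. For the last two we use the surjection $k^t\to J/\m J$, Definition~\ref{extended}(2), and the fact that the image of $P\cap J$ in $J/\m J$ is a proper subspace for every associated prime $P$ of $C$. So such a row exists.

With this choice $\Gamma_{x_i}(M_{i-1})=L$, and $0\to L/x_iL\to M_i\to C/x_iC\to0$ is exact. Therefore
\[
D(M_i)=\ell(L/x_iL)+D(C/x_iC)\le\ell(L)-\ell(x_iL)+D(C)=D(M_{i-1})-\ell(x_iL).
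\]
Summing over $i$ gives $\beta(z\yy;M)\le D(M)-D(M/JM)=D(M)-\ell(M/JM)$.
\end{proof}

\begin{theorem}\label{AR bound}
Let $J=(\yy)$ be an $\m$-primary ideal and $D$ an extended degree with respect to $J$. Then
\[
\omega(\yy;M)\le D(M)-\ell(M/JM)+1 .
\]
Consequently, for all finitely generated modules $K\subseteq F$,
\[
w_J(K\subseteq F)\le D(F/K)-\ell(F/(K+JF))+1 .
\]
\end{theorem}

\begin{proof}
Adjoining a variable changes neither $\omega$ nor lengths, so for the first inequality we may assume that $k$ is infinite. It then follows from Lemmas~\ref{generic} and~\ref{beta and D}. The second follows from the first by Lemma~\ref{w and omega}.
\end{proof}

Equality holds when $R$ is regular, $J=\m$, $F=R$ and $K=(f)$ with $0\ne f\in\m$: both sides are the order of $f$.

\section{The main result}

From now on $\ff=f_1,\dots,f_r$ is a sequence in $\m$ and $I=(\ff)$. Given $\ee=\eps_1,\dots,\eps_r$, we put $\ff'=\ff+\ee$ and $I'=(\ff')$. For $v\in R^r$, the usual dot product is written $\ff\cdot v$.

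Conrad and de Jong \cite[Section~3]{CdJ} used weak Artin--Rees numbers to compare the associated graded modules of the cokernels of two nearby complexes; see also Eisenbud \cite{Eis}. The following lemma adapts that argument. We are not given a perturbation of the syzygies of $\ff$, and condition $(*)$ is what replaces it.

\begin{lemma}\label{lifting}
Let $N>w\ge w_J(I)$ and $\eps_1,\dots,\eps_r\in J^N$. Assume the following.
\begin{itemize}
\item[$(*)$] If $p\ge0$ and $v_0,\dots,v_p\in R^r$ satisfy $\ff\cdot v_0=0$ and $\ff\cdot v_{i+1}=\ee\cdot v_i$ for $0\le i<p$, then $\ee\cdot v_p\in I$.
\end{itemize}
Then $w_J(I')\le w$ and $\ini_J(I')=\ini_J(I)$.
\end{lemma}

\begin{proof}
We first claim that if $j\ge0$, $v_0\in J^jR^r$ and $\ff\cdot v_0=0$, then $\ff'\cdot v_0\in J^{j+1}I'$. We construct $v_i\in J^{j+i}R^r$ with $\ff\cdot v_{i+1}=\ee\cdot v_i$ recursively. Once $v_0,\dots,v_p$ are found, $(*)$ gives
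\[
\ee\cdot v_p\in I\cap J^{j+p+N}\subseteq J^{j+p+1}I,
\]
which provides $v_{p+1}$. Now $\ff'\cdot\sum_{i=0}^p(-1)^iv_i=(-1)^p\ee\cdot v_p$. Hence $\ff'\cdot v_0\in J^{j+1}I'+J^p$ for all $p$, and the claim follows from Krull's intersection theorem.

Next let $g\in J^n\cap J^jI'$ with $0\le j<n-w$. Write $g=\ff'\cdot v$ with $v\in J^jR^r$. Then
\[
\ff\cdot v=g-\ee\cdot v\in I\cap J^{j+w+1}\subseteq J^{j+1}I,
\]
so $\ff\cdot v=\ff\cdot v'$ for some $v'\in J^{j+1}R^r$. By the claim, $g=\ff'\cdot(v-v')+\ff'\cdot v'$ lies in $J^{j+1}I'$. Induction on $j$ yields $I'\cap J^n\subseteq J^{n-w}I'$, that is, $w_J(I')\le w$.

Finally, an element of $I\cap J^n$ can be written as $\ff\cdot v$ with $v\in J^{n-w}R^r$. It differs from $\ff'\cdot v\in I'$ by $\ee\cdot v\in J^{n+1}$. So $\ini_J(I)\subseteq\ini_J(I')$. Since $w_J(I')\le w$, the same argument gives the opposite inclusion.
\end{proof}

The obstructions $\ee\cdot v_p$ in $(*)$ have high order, and under the Koszul hypothesis they are $J$-torsion modulo $I$. This gives a criterion in which the size of the Koszul homology plays no part.

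\begin{proposition}\label{criterion}
Put $A=R/I$ and assume that a power of $J$ kills $\HH_1(\ff;R)$. Let $N>w_J(I)$ be such that $J^NA\cap\Gamma_J(A)=0$. Then $\ini_J(I')=\ini_J(I)$ for all $\eps_1,\dots,\eps_r\in J^N$.
\end{proposition}

\begin{proof}
We verify $(*)$. Let $v_0,\dots,v_p$ be as there, and let $P\not\supseteq J$ be a prime. On the exterior algebra of $R_P^r$, let $\partial$ and $\delta$ be the Koszul differentials of $\ff$ and $\ee$. They satisfy $\partial^2=\delta^2=\partial\delta+\delta\partial=0$, and $\partial$ is exact in degree one.

We show by induction that there are $b_i\in\bigwedge^2R_P^r$ with $v_i=\partial b_i-\delta b_{i-1}$, where $b_{-1}=0$. For $i=0$ this holds because $\partial v_0=0$. If it holds for $i$, then
\begin{equation}\label{obstruction}
\delta v_i=\delta\partial b_i=-\partial\delta b_i .
\end{equation}
For $i<p$ this gives $\partial(v_{i+1}+\delta b_i)=0$, and $b_{i+1}$ exists by exactness.

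For $i=p$, equation \eqref{obstruction} shows that $\ee\cdot v_p\in IR_P$. As this is true for all $P\not\supseteq J$, the image of $\ee\cdot v_p$ in $A$ lies in $\Gamma_J(A)$. It also lies in $J^NA$, so it is zero.
\end{proof}

We can now prove the Main Theorem. The extended degree needs to be defined only on modules over $R/I$.

\begin{theorem}\label{main}
Assume that $\HH_1(\ff;R)$ has finite length, as is the case when $\ff$ is filter-regular. Let $A=R/I$, let $J$ be an ideal such that $I+J$ is $\m$-primary, and let $D$ be an extended degree with respect to $JA$. Set
\[
N=D(A)-\ell(A/JA)+2 .
\]
\begin{enumerate}
\item If $\eps_1,\dots,\eps_r\in J^N$, then $\ini_J(I')=\ini_J(I)$.
\item If $\eps_1,\dots,\eps_r\in(I+J)^N$, then $\gr_J(R/I')\cong\gr_J(R/I)$. In particular, $\ell(R/(I'+J^n))=\ell(R/(I+J^n))$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The remark about filter-regular sequences is Lemma~\ref{koszul}. For (1), we check the two conditions on $N$ in Proposition~\ref{criterion}. Let $J=(\yy)$. The module $W(\yy;A)$ is the same whether it is formed over $R$ or over $A$. So Lemma~\ref{w and omega} over $R$ and Theorem~\ref{AR bound} over $A$ give
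\[
w_J(I)\le\omega(\yy;A)\le N-1 .
\]
This also shows that $N\ge2$.

Let $L=\Gamma_J(A)=\Gamma_\m(A)$, $B=A/L$ and $w=w_J(L\subseteq A)$. Theorem~\ref{AR bound} gives $w\le D(B)-\ell(B/JB)+1$. Since $D(A)=D(B)+\ell(L)$ and $\ell(A/JA)\le\ell(B/JB)+\ell(L/JL)$, we obtain
\[
N-w\ge\ell(L)-\ell(L/JL)+1=\ell(JL)+1 .
\]
Therefore $J^NA\cap L\subseteq J^{N-w}L\subseteq J^{\ell(JL)}(JL)=0$. This proves (1).

For (2), apply (1) with $I+J$ in place of $J$. This changes neither $JA$ nor $N$, so $\gr_{I+J}(R/I')\cong\gr_{I+J}(R/I)=\gr_J(R/I)$. As $N\ge2$, Nakayama's lemma gives $I'+J=I+J$. Hence $\gr_{I+J}(R/I')=\gr_J(R/I')$.
\end{proof}

In the notation of \cite{MQS}, if $\m^c\subseteq I+J$ then all perturbations in $\m^{cN}$ are allowed. The first example below shows that $N$ cannot be lowered for any values of the invariants involved, even if one only wants to preserve the Hilbert--Samuel function.

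\begin{example}\label{sharp}
Fix integers $d\ge0$ and $r,e,\lambda\ge1$. Let
\[
R=k[[x_1,\dots,x_d,y_1,\dots,y_r,v]]/(vx_1,\dots,vx_d,vy_1,\dots,vy_r,v^\lambda),
\]
let $J=(x_1,\dots,x_d,y_1,\dots,y_r)$, and let $\ff=y_1^e,y_2,\dots,y_r$. The sequence is filter-regular, because $vR$ has finite length and $\ff$ is regular on $R/vR$. The ring $A=R/I$ has dimension $d$, the ideal $vA$ has length $\lambda-1$, and $A/vA$ is a hypersurface of multiplicity $e$. Hence $D(A)=e+\lambda-1$ for every extended degree, $\ell(A/JA)=\lambda$, and $N=e+1$. Perturbing $f_1$ by $-y_1^e\in J^{N-1}$ raises the dimension of the quotient, and so changes the Hilbert--Samuel function. Every pair of values $D(A)\ge\ell(A/JA)\ge1$ occurs in this way, and $J=\m$ when $\lambda=1$.
\end{example}

The coefficient $1$ of $D(A)$ is needed even if $J=\m$ and the multiplicity is one.

\begin{example}
Let $n\ge2$, $R=k[[x,y,z]]/(y^2,yz,x^ny)$ and $f=z$. Then $f$ is filter-regular, and $A=k[[x,y]]/(y^2,x^ny)$ has $\eh(A)=1$ and $D(A)=n+1$. The ring $R/(z+x^{n-1})\cong k[[x,y]]/(y^2,x^{n-1}y)$ has a different Hilbert--Samuel function. So no order below $D(A)-1$ suffices. Since $w_\m((z))=1$, this also shows that the condition on $\Gamma_J(A)$ in Proposition~\ref{criterion} cannot be omitted.
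\end{example}

\section{Arbitrary ideals}

In this section we no longer assume that $I+J$ is $\m$-primary. For a $J$-filter-regular sequence, with $a_i$ as in Definition~\ref{filter}, it is known that $\ini_J(I)$ is preserved by perturbations in $J^N$ for
\[
N=\max\{\sigma,\AR_J((f_1)),\dots,\AR_J((f_1,\dots,f_r))\}+1 .
\]
Here $\sigma=\sum_i2^{i-1}a_i$ in \cite[Theorem~3.5]{QT}. For $r\geq 2$, one may take $\sigma=a_1+\sum_{i\ge2}2^{i-2}a_i$ by \cite{Tan1}, or $\sigma=\max_{i\ge2}(a_1+\dots+a_{i-1}+2a_i)$ by \cite{Tan2}. By Lemma~\ref{koszul}, the number $N$ in the next theorem is at most $\max\{a_1+\dots+a_r,\AR_J(I)\}+1$, so it improves all three. As in \cite{MQS,QT} we change one element at a time, and the case $r=1$ is essentially \cite[Proposition~3.2]{QT}. The new point is that a power of $J$ killing the Koszul homology continues to kill it. Compare \cite{Tan2}, where the colon modules are shown to persist under perturbations of a higher order.

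\begin{theorem}\label{general}
Assume that $a_J(\HH_1(\ff;R))$ is finite, and set
\[
N=\max\{a_J(\HH_1(\ff;R)),\,w_J(I)\}+1 .
\]
Then $\ini_J(I')=\ini_J(I)$ for all $\eps_1,\dots,\eps_r\in J^N$.
\end{theorem}

\begin{proof}
Put $a=N-1$, so that $J^a\HH_1(\ff;R)=0$ and $w_J(I)\le a$. We show that when a single $f_i$ is perturbed, the initial ideal and these two properties are preserved. The theorem then follows in $r$ steps. The properties do not depend on the order of the sequence, so we may assume that $\ee=\eps,0,\dots,0$.

Let $Q=(f_2,\dots,f_r)$ and $C=Q:f_1$. The elements of $C$ are the first coordinates of the syzygies of $\ff$, and the first coordinate of a Koszul boundary lies in $Q$. Hence $J^aC\subseteq Q$. Let $v_0,\dots,v_p$ be as in $(*)$. The first coordinate of $v_0$ lies in $C$. If that of $v_i$ lies in $C$, then $\ee\cdot v_i\in Q$; for $i<p$ it follows that the first coordinate of $v_{i+1}$ lies in $C$. Thus $(*)$ holds, and Lemma~\ref{lifting} gives $\ini_J(I')=\ini_J(I)$ and $w_J(I')\le a$.

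Next we check that $C'=Q:f_1'$ equals $C$. We have $C\subseteq C'$ because $\eps C\subseteq Q$. If $z\in C'\cap J^j$, then $\eps z=f_1'z-f_1z$ lies in $I\cap J^{j+N}\subseteq J^{j+1}I$. So $f_1z\in f_1J^{j+1}+Q$, and therefore $z\in C+(C'\cap J^{j+1})$. It follows that $C'\subseteq C+J^j$ for all $j$, whence $C'=C$.

It remains to prove that $J^a\HH_1(\ff';R)=0$. Let $G$ be the quotient of $R^{r-1}$ by the Koszul boundaries of $f_2,\dots,f_r$. Let $\partial\colon G\to R$ be the map given by $f_2,\dots,f_r$, and let $H=\ker\partial$. Then
\[
\HH_1(\ff;R)\cong\frac{\{(z,b)\in R\oplus G\mid f_1z=\partial b\}}{\{(\partial c,f_1c)\mid c\in G\}},
\]
and similarly for $\ff'$. Applying the hypothesis to the cycles $(0,h)$ with $h\in H$, we find $J^aH\subseteq f_1H$. Then $\eps H\subseteq Jf_1H$, so $f_1'H=f_1H$ by Nakayama's lemma. Consequently,
\begin{equation}\label{boundaries}
(0,h)\text{ is a boundary for $\ff'$ whenever }h\in J^aH .
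\end{equation}

Let $(z,b')$ be a cycle for $\ff'$. As $z\in C'=C$, there is a cycle $(z,b)$ for $\ff$. For each $\alpha\in J^a$ choose $c(\alpha)\in G$ with
\[
\alpha z=\partial c(\alpha)\quad\text{and}\quad\alpha b=f_1c(\alpha).
\]
Let $\alpha=p_1\cdots p_a$ and $\gamma=q_1\cdots q_a$ be products of elements of $J$, and put $\alpha_j=q_1\cdots q_jp_{j+1}\cdots p_a$. Since $p_j\alpha_j=q_j\alpha_{j-1}$, the element $h_j=p_jc(\alpha_j)-q_jc(\alpha_{j-1})$ lies in $H$. The telescoping sum
\[
\alpha c(\gamma)-\gamma c(\alpha)=\sum_{j=1}^ap_1\cdots p_{j-1}\,q_{j+1}\cdots q_a\,h_j,
\]
which is empty if $a=0$, shows that $J\cdot(\alpha c(\gamma)-\gamma c(\alpha))\subseteq J^aH$.

Write $\eps=\sum_l\eta_l\gamma_l$, where $\eta_l\in J$ and each $\gamma_l$ is a product of $a$ elements of $J$, and put $c_0=\sum_l\eta_lc(\gamma_l)$. Then $\alpha c_0-\eps c(\alpha)\in J^aH$. Also $\partial c_0=\eps z$, so $h=b'-b-c_0$ lies in $H$. We obtain
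\[
\alpha(z,b')-\big(\partial c(\alpha),f_1'c(\alpha)\big)=\big(0,\ \alpha h+\alpha c_0-\eps c(\alpha)\big).
\]
By \eqref{boundaries}, $\alpha(z,b')$ is a boundary for $\ff'$. The products $\alpha$ generate $J^a$, so we are done.
\end{proof}

In the example that \cite{Tan2} uses to compare the earlier bounds, they equal $2^r$, $2^{r-1}+1$ and $r+2$. There $\HH_1(\ff;R)\cong k^r$ and $\AR_J(I)=0$, so Theorem~\ref{general} gives $N=2$.

Another benefit of the weak Artin--Rees number is that $N$ can be chosen independently of $J$.

\begin{corollary}
If $\ff$ is filter-regular, there is an integer $N$ such that $\ini_J(I')=\ini_J(I)$ for every proper ideal $J$ and all $\eps_1,\dots,\eps_r\in J^N$.
\end{corollary}

\begin{proof}
Huneke's uniform Artin--Rees theorem \cite[Theorem~4.12]{Hun} applies to every Noetherian local ring, and says that $w_J(I)$ is bounded independently of $J$. Also $a_J(\HH_1(\ff;R))\le a_\m(\HH_1(\ff;R))<\infty$. Now use Theorem~\ref{general}.
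\end{proof}

We turn to \cite[Problem~1.1]{QT}, which asks for which sequences $\gr_J(R/I)$ is stable. Quy and N.~V.~Trung proved that $\ff$ is $J$-filter-regular if and only if the rings $\gr_J(R/(f_1,\dots,f_i))$ are stable for \emph{all} $i\le r$ \cite[Theorem~1.3]{QT}. We will use the case $r=1$: if there is $N$ such that $\gr_J(R/(f))\cong\gr_J(R/(f+\eps))$ for all $\eps\in J^N$, then $f$ is $J$-filter-regular. The following theorem makes no assumption on the initial segments.

\begin{theorem}\label{converse}
The following are equivalent.
\begin{enumerate}
\item There is $N$ such that $\gr_J(R/I')\cong\gr_J(R/I)$ for all $\eps_1,\dots,\eps_r\in J^N$.
\item The ideal $I$ is generated by a $J$-filter-regular sequence of length $r$.
\item A power of $J$ kills $\HH_1(\ff;R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Over a local ring, two generating sequences of $I$ of the same length differ by an invertible matrix, and so have isomorphic Koszul complexes. Thus (2) implies (3) by Lemma~\ref{koszul}. By Theorem~\ref{general}, (3) implies (1).

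Assume (1). We choose $g_i\in f_i+(f_{i+1},\dots,f_r)$ successively, so that $g_i$ lies in no associated prime of $R/(g_1,\dots,g_{i-1})$ that does not contain $I$. Such a prime cannot contain $(f_i,\dots,f_r)$, because $I=(g_1,\dots,g_{i-1},f_i,\dots,f_r)$. So the choice is possible by Davis' prime avoidance lemma \cite[Theorem~124]{Kap}. The sequence $g_1,\dots,g_r$ is obtained from $\ff$ by an invertible matrix. Hence, for $\eta\in J^N$, the ideal $(g_1,\dots,g_{r-1},g_r+\eta)$ is one of the ideals $I'$ in (1). By the result just quoted, $g_r$ is $J$-filter-regular on $R/(g_1,\dots,g_{r-1})$.

Let $P\not\supseteq J$ be a prime and put $B_i=(R/(g_1,\dots,g_i))_P$. We must show that $g_i$ is a nonzerodivisor on $B_{i-1}$ for all $i$. If $P\not\supseteq I$, this holds by construction. Suppose that $P\supseteq I$. By construction $g_i$ is a nonzerodivisor on $B_{i-1}/\Gamma_I(B_{i-1})$, so there is an injection
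\[
\Gamma_I(B_{i-1})/g_i\Gamma_I(B_{i-1})\hookrightarrow\Gamma_I(B_i).
\]
Since $g_r\in I$ is a nonzerodivisor on $B_{r-1}$, we have $\Gamma_I(B_{r-1})=0$. Nakayama's lemma and descending induction give $\Gamma_I(B_i)=0$ for all $i<r$. Hence each $g_i$ is a nonzerodivisor on $B_{i-1}$, which proves (2).
\end{proof}

\begin{remark}\label{dichotomy}
Suppose that $\mathfrak q=I+J$ is $\m$-primary and that all perturbations of sufficiently high order preserve the Hilbert--Samuel function of $R/I$ with respect to $J$. If the order is high enough, then $I'+J=\mathfrak q$, and the last paragraph of the proof of Lemma~\ref{lifting} gives $\ini_{\mathfrak q}(I)\subseteq\ini_{\mathfrak q}(I')$ without using $(*)$; this is \cite[Lemma~3]{ST96}. Comparing lengths, we get equality. Theorem~\ref{converse}, applied to $\mathfrak q$, then shows that $\HH_1(\ff;R)$ has finite length. So for any sequence $\ff$ in $\m$, if some order of perturbation preserves the Hilbert--Samuel function, then the order given in Theorem~\ref{main} does.
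\end{remark}

\end{document}
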